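\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Wu}{W^{\rm u}}
\newcommand{\Wul}{W^{\rm u}_{loc}}
\newcommand{\Wsl}{W^{\rm s}_{loc}}
\newcommand{\df}[1]{\textbf{#1}}
\newcommand{\norma}[1]{\|\!|#1\|\!|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Lipschitz stability of Morse-Smale semigroups]{A short proof of the stability of Morse-Smale semigroups under Lipschitz perturbations}
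\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Bortolan, Cardoso, Carvalho and Pires on the stability of $\LL$-Morse-Smale maps and of their connections. One shadowing equation replaces the construction, straightening and comparison of invariant manifolds. The statement needs a correction: three regularity conditions, which their auxiliary results assume near the attractor, are required in their theorem only near the equilibria. We show by examples that the theorem is false if any one of the three is omitted, and we prove what remains true without them.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The long time behavior of a dissipative system is recorded in its global attractor. For a gradient system the attractor consists of equilibria and of solutions joining them. A model is never known exactly, so one would like the pairs of equilibria that are joined to be the same for all nearby systems. This property, called \emph{geometrical stability}, holds for Morse-Smale systems under $C^1$ small perturbations; see \cite{Palis} in finite dimension and \cite{BCL,BCLR,HMO} in infinite dimension. To treat perturbations that are merely Lipschitz, Bortolan, Cardoso, Carvalho and Pires \cite{BCCP} introduced $\LL$-hyperbolicity, $\LL$-transversality and $\LL$-Morse-Smale maps. Their main result, \cite[Theorem 8.9]{BCCP}, asserts that a small perturbation of an $\LL$-Morse-Smale map, smooth near its equilibria, is $\LL$-Morse-Smale and has the same connections. The finite dimensional theory was pursued in \cite{LP}.

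Let us fix the language. Throughout, $X$ is a Banach space, $C(X)$ is the set of continuous maps of $X$ into itself, and $T\in C(X)$ stands for the discrete semigroup $\{T^n\colon n\in\N\}$. We write $\mathcal O_r(K)$ for the $r$-neighborhood of $K$, $\Lip_V(T)$ for the least Lipschitz constant of $T$ on $V$, and
\[
\norma{T}_V=\max\Big\{\sup_{x\in V}\|T(x)\|,\ \Lip_V(T)\Big\}.
\]

\begin{definition}
Let $I$ be $\Z$, $\Z^+=\{k\geqslant0\}$ or $\Z^-=\{k\leqslant0\}$. A \df{solution} of $T$ on $I$ is a sequence $(y_k)_{k\in I}$ with $y_{k+1}=T(y_k)$ whenever $k,k+1\in I$. It is \df{global} if $I=\Z$. A \df{global attractor} is a compact set $\A$ with $T(\A)=\A$ which attracts every bounded set.
\end{definition}

The global attractor is the union of the bounded global solutions.

The purpose of this paper is to prove the theorem of \cite{BCCP} by a much shorter route. We must first point out that \emph{it is false as printed}. (We quote the arXiv text of May 2017, which we have not compared with the journal version.) Its hypotheses, which are (a)--(d) of Theorem \ref{main} below, ask for differentiability, Lipschitz convergence and bi-Lipschitz invertibility only near the equilibria. The auxiliary results behind its proof ask for them on a neighborhood of the attractor or on all of $X$; see, respectively, Theorem 5.4, Lemma 5.2 and Proposition 8.1 of \cite{BCCP}. We restore these three assumptions, in a weaker form, as condition (e), and prove the whole conclusion. None of the three can be omitted. We also show that the printed hypotheses alone exclude new connections, and that they give geometrical stability as soon as the limit map is injective on its attractor.

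The proof in \cite{BCCP} builds the local manifolds by the graph transform, straightens them by bi-Lipschitz changes of variables, and proves that the resulting graphs converge. It also imports the stability of dynamically gradient semigroups from \cite{CL}. We need none of these steps. The transversality hypothesis already provides two Lipschitz discs, one unstable and one stable, so it is enough to \emph{move} them. We do this by shadowing the half-orbits through their points. Beyond elementary analysis, we use only the fixed point theorems of Banach and Brouwer.

The ingredients are classical. The operator $G$ of Section \ref{sec:loc} is Perron's \cite{Perron}; see also \cite{Irwin}. Equation \eqref{eq:shadow} is the usual fixed point formulation of shadowing, as in \cite{CLP}, and shadowing on the whole attractor of a $C^1$ Morse-Smale semigroup is studied in \cite{ACT}. Section \ref{sec:top} condenses the broken orbit arguments of \cite{CL} and \cite[Proposition 8.6]{BCCP} into one induction. Section \ref{sec:trans} adapts \cite[Proposition 7.2 and Appendix B]{BCCP}. All of these steps are proved here.

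In Section \ref{sec:loc} we prove one estimate near an equilibrium. In Section \ref{sec:pert} we use it to move the invariant manifolds (Propositions \ref{prop:local} and \ref{prop:iter}). Section \ref{sec:top} shows that no connection is created (Proposition \ref{prop:top}), and Section \ref{sec:trans} shows that transversal intersections survive (Proposition \ref{prop:trans}). The main result, Theorem \ref{main}, follows in Section \ref{sec:MS}. Section \ref{sec:ex} contains the counterexamples and plays no part in the proof.

\section{Solutions near a fixed point}\label{sec:loc}

An equilibrium $x^*=T(x^*)$ is \df{$\LL$-hyperbolic} if there is a bounded linear operator $L$, without spectrum on the unit circle, such that the Lipschitz constant of $T-L$ near $x^*$ is below a certain positive threshold determined by $L$ \cite[Definitions 3.1 and 3.6]{BCCP}. A hyperbolic equilibrium of a $C^1$ map is an example. We use only the following part of that definition. There are an $L$-invariant splitting $X=X_u\oplus X_s$ with projections $\pi_u,\pi_s$, an equivalent norm with $\|x\|=\max\{\|\pi_ux\|,\|\pi_sx\|\}$, and an open ball $B$ centered at $x^*$, such that the restrictions $L_u,L_s$ of $L$ satisfy
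\begin{equation}\label{eq:hyp}
\|L_s\|\leqslant b,\quad \|L_u^{-1}\|\leqslant a^{-1},\quad \Lip_B(T-L)\leqslant\gamma,\quad b+2\gamma<1<a-2\gamma .
\end{equation}
Put $\kappa=\max\{(1-b)^{-1},(a-1)^{-1}\}$, so that $\kappa\gamma<\frac12$.

\begin{definition}
The \df{local stable manifold} $\Wsl(x^*)$ is the set of values $y_0$ of the solutions on $\Z^+$ that lie in $B$. The \df{local unstable manifold} $\Wul(x^*)$ is defined in the same way with $\Z^-$, and $\Wu(x^*)=\bigcup_{n\geqslant0}T^n\Wul(x^*)$.
\end{definition}

Let $I$ be $\Z^+$, $\Z^-$ or $\Z$. For a bounded sequence $h$, set
\[
(Gh)_k=\sum_{l<k}L_s^{k-1-l}\pi_sh_l-\sum_{l\geqslant k}L_u^{k-1-l}\pi_uh_l\qquad(k\in I),
\]
where $l$ runs over the indices with $l,l+1\in I$. Summing the geometric series and shifting the index, we find
\begin{equation}\label{eq:G}
\|Gh\|_\infty\leqslant\kappa\|h\|_\infty\qquad\text{and}\qquad (Gh)_{k+1}-L(Gh)_k=h_k .
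\end{equation}

\begin{lemma}\label{lem:loc}
Let $S\in C(X)$ satisfy $\kappa\Lip_B(S-L)\leqslant\frac12$, and let $y,y'$ be solutions of $S$ on $I$ that lie in $B$. Then
\[
\|y-y'\|_\infty\leqslant2\|y_0-y'_0\|\qquad\text{and}\qquad y_k-y'_k\to0\ \text{ as }|k|\to\infty .
\]
If $I=\Z$, then $y=y'$.
\end{lemma}

\begin{proof}
Let $d=y-y'$ and $h_k=d_{k+1}-Ld_k$, so that $\kappa\|h_k\|\leqslant\frac12\|d_k\|$. The sequence $v=d-Gh$ is bounded and $v_{k+1}=Lv_k$. Hence $\pi_uv=0$ if $I$ is unbounded above, and $\pi_sv=0$ if $I$ is unbounded below. So $v_k$ equals $L_s^k\pi_sd_0$, $L_u^k\pi_ud_0$ or $0$, according as $I$ is $\Z^+$, $\Z^-$ or $\Z$. Now $\|d\|_\infty\leqslant\|v\|_\infty+\frac12\|d\|_\infty$ gives the first and the last assertions. Finally, $v_k\to0$, and $G$ takes finitely supported sequences to sequences tending to zero. Therefore $\limsup\|d_k\|\leqslant\kappa\limsup\|h_k\|\leqslant\frac12\limsup\|d_k\|$, and $d_k\to0$.
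\end{proof}

\section{Autonomous perturbations of invariant manifolds}\label{sec:pert}

Let $\{T_\eta\}_{\eta\in[0,1]}\subset C(X)$ be \df{continuous at $\eta=0$}, meaning that $T^n_\eta\to T^n_0$ uniformly on compact sets as $\eta\to0$, for each $n$. In particular,
\begin{equation}\label{eq:cont}
\eta_k\to0\ \text{ and }\ u_k\to u\quad\Longrightarrow\quad T^n_{\eta_k}(u_k)\to T^n_0(u).
\end{equation}
Call an open set $V$ \df{regular} if $T_0\in C^1(V)$ and $\norma{T_\eta-T_0}_V\to0$ as $\eta\to0$. If $K$ is a compact subset of a regular set, the mean value inequality gives, uniformly in $z\in K$,
\begin{equation}\label{eq:strict}
T_\eta(u)-T_\eta(u')=DT_0(z)(u-u')+o(\|u-u'\|)\quad\text{as }\eta\to0\text{ and }u,u'\to z .
\end{equation}
The value $\eta=0$ is allowed here. In this section and the next we assume:
\begin{itemize}
\item[\bf(H1)] each $T_\eta$ has a global attractor $\A_\eta$, and $\bigcup_\eta\A_\eta$ is precompact;
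\item[\bf(H2)] $\E_\eta=\{x^*_{1,\eta},\dots,x^*_{p,\eta}\}$ is a set of $p$ equilibria of $T_\eta$, and $x^*_{i,\eta}\to x^*_{i,0}$;
\item[\bf(H3)] the points of $\E_0$ are $\LL$-hyperbolic and lie in a regular set $V$.
\end{itemize}

The size of the local manifolds is left unspecified in \cite{BCCP}. We fix it once and for all. Choose balls $B_i\subset V$ centered at $x^*_{i,0}$, with disjoint closures, on which \eqref{eq:hyp} holds for $T_0$. The local manifolds of $x^*_{i,\eta}$ are always taken with respect to $T_\eta$ and $B_i$. For small $\eta$ we have $x^*_{i,\eta}\in B_i$, and Lemma \ref{lem:loc} applies to $S=T_\eta$. Comparing a solution with the constant one, we obtain:
\begin{equation}\label{eq:iso}
\begin{gathered}
\text{a solution of $T_\eta$ on $\Z^+$ or $\Z^-$ that lies in $B_i$ tends to $x^*_{i,\eta}$;}\\
\text{a global solution of $T_\eta$ that lies in $B_i$ is constant.}
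\end{gathered}
\end{equation}

\begin{definition}
A family of sets $S_\eta\subset X$ \df{persists} at $x_0\in S_0$ if there are a neighborhood $D$ of $x_0$ in $S_0$ and, for small $\eta$, continuous maps $h_\eta\colon D\to S_\eta$ that converge uniformly to the inclusion as $\eta\to0$. It \df{$\LL$-persists} at $x_0$ if these maps can be chosen so that
\[
h_\eta(x)-h_\eta(x')=x-x'+o(\|x-x'\|)\quad\text{as }\eta\to0\text{ and }x,x'\to x_0 .
\]
\end{definition}

Neither notion changes if the norm is replaced by an equivalent one.

\begin{proposition}\label{prop:local}
The families $\Wsl(x^*_{i,\eta})$ and $\Wul(x^*_{i,\eta})$ $\LL$-persist at every point.
\end{proposition}

\begin{proof}
We treat both cases together, with $I=\Z^+$ or $I=\Z^-$ and the notation of Section \ref{sec:loc} for $B=B_i$. By Lemma \ref{lem:loc}, each point $x$ of the local manifold of $T_0$ is the value at $0$ of a unique solution $y=y(x)$ on $I$ in $B$, and $x\mapsto y(x)$ is $2$-Lipschitz. Fix $x_0$ and let $z=y(x_0)$. By \eqref{eq:iso} the closure $K$ of $\{z_k\}$ is a compact subset of $B$. Choose $\rho>0$ with $\mathcal O_{3\rho}(K)\subset B$, and let $D$ consist of the points of the local manifold with $\|x-x_0\|<\rho/2$. Then $\|y(x)-z\|_\infty<\rho$ on $D$.

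Let $R_\eta=T_\eta-L$ act termwise on sequences. For $x\in D$ and $y=y(x)$, consider the equation
\begin{equation}\label{eq:shadow}
w=G\big[R_\eta(y+w)-R_0(y)\big],\qquad \|w\|_\infty\leqslant\rho .
\end{equation}
For small $\eta$ the right side is $\frac12$-Lipschitz in $w$. At $w=0$ its norm is at most $\kappa\epsilon_\eta$, where $\epsilon_\eta=\sup_B\|T_\eta-T_0\|\to0$. So, once $2\kappa\epsilon_\eta\leqslant\rho$, there is a unique solution $w$, and $\|w\|_\infty\leqslant2\kappa\epsilon_\eta$. By \eqref{eq:G}, $y+w$ is a solution of $T_\eta$ on $I$, and it lies in $B$. Thus $h_\eta(x)=x+w_0$ maps $D$ into the local manifold of $T_\eta$, and $h_\eta$ tends uniformly to the inclusion.

Let $y',w'$ correspond to a second point $x'\in D$. Subtracting the two equations and absorbing the term $\frac12\|w-w'\|_\infty$, we get
\[
\|w-w'\|_\infty\leqslant2\kappa\,\big\|\,[R_\eta(y+w')-R_\eta(y'+w')]-[R_0(y)-R_0(y')]\,\big\|_\infty .
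\]
The right side is at most $2\|y-y'\|_\infty\leqslant4\|x-x'\|$, so $h_\eta$ is continuous. As $\eta\to0$ and $x,x'\to x_0$, all four arguments tend to $z$ uniformly in $k$. By \eqref{eq:strict}, the $k$th term of each bracket is then $(DT_0(z_k)-L)(y_k-y'_k)+o(\|x-x'\|)$, uniformly in $k$. The main terms cancel, and $w-w'=o(\|x-x'\|)$.
\end{proof}

\begin{proposition}\label{prop:iter}
Fix $i$ and $n$, and let $M_\eta=T^n_\eta\Wul(x^*_{i,\eta})$. If $T_0$ is injective on $\A_0$, then $M_\eta$ persists at every point. If $T_0|_{\A_0}$ is bi-Lipschitz and $\A_0$ lies in a regular set, then $M_\eta$ $\LL$-persists at every point.
\end{proposition}

\begin{proof}
The compact set $\A_0$ contains $\Wul(x^*_{i,0})$, and $T_0$ is a homeomorphism of $\A_0$. Given $x_0=T_0^n(u_0)$ with $u_0\in\Wul(x^*_{i,0})$, take $D$ and $h_\eta$ at $u_0$ from Proposition \ref{prop:local}. On $T_0^n(D)$, which is a neighborhood of $x_0$ in $M_0$, define
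\[
H_\eta=T_\eta^n\circ h_\eta\circ(T_0|_{\A_0})^{-n}.
\]
These maps are continuous and take values in $M_\eta$. They tend uniformly to the inclusion, by \eqref{eq:cont} and the compactness of $\A_0$.

Under the stronger hypothesis, composing \eqref{eq:strict} $n$ times shows that it holds for $T^n_\eta$ at $u_0$, with derivative $\Lambda=DT_0^n(u_0)$. So, for $x=T_0^n(u)$ and $x'=T_0^n(u')$, both $H_\eta(x)-H_\eta(x')$ and $x-x'$ equal $\Lambda(u-u')+o(\|u-u'\|)$. Since $\|u-u'\|\leqslant C\|x-x'\|$, the result follows.
\end{proof}

\section{Topological stability of dynamically gradient maps}\label{sec:top}

\begin{definition}
A \df{connection} from an equilibrium $x^*$ to an equilibrium $y^*$ is a global solution that tends to $x^*$ at $-\infty$ and to $y^*$ at $+\infty$. A map is \df{dynamically gradient} with respect to a finite set $\E$ of equilibria if every bounded global solution is a connection between points of $\E$, and there is no cycle, of any length $\geqslant1$, of nonconstant connections.
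\end{definition}

Write $i\succeq j$ if $T_0$ has a connection from $x^*_{i,0}$ to $x^*_{j,0}$. In this section we also assume that $T_0$ is dynamically gradient with respect to $\E_0$ and that $\succeq$ is transitive. Then $\succeq$ is a partial order, and its strict part $\succ$ corresponds to the nonconstant connections.

Let $\eta_k\to0$ and let $\xi_k$ be bounded global solutions of $T_{\eta_k}$. By (H1), \eqref{eq:cont} and a diagonal argument, any sequence of time translates of the $\xi_k$ has a subsequence that converges pointwise to a bounded global solution of $T_0$.

\begin{lemma}\label{lem:broken}
With $\eta_k$ and $\xi_k$ as above, let $s_k<t_k$ be such that $\xi_k(s_k)\to x^*_{i,0}$ and $\xi_k(t_k)\to x^*_{j,0}$. If each $\xi_k$ is outside $B_i$ at some time in $[s_k,t_k]$, then $i\succ j$.
\end{lemma}

\begin{proof}
By induction along the finite order, we may assume the lemma for all indices $l\prec i$ in place of $i$. Let $\tau_k$ be the first time in $[s_k,t_k]$ with $\xi_k(\tau_k)\notin B_i$. By \eqref{eq:cont}, $\tau_k-s_k\to\infty$. Along a subsequence, $\xi_k(\tau_k+\cdot)$ converges to a bounded global solution $\zeta$ of $T_0$, with $\zeta(m)\in\overline{B_i}$ for $m<0$ and $\zeta(0)\notin B_i$. So $\zeta$ is a nonconstant connection from $x^*_{i,0}$ to some $x^*_{l,0}$, and $i\succ l$.

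If $l=j$ we are done. If $l\neq j$, then $\zeta$ never takes the value $x^*_{j,0}$, and hence $t_k-\tau_k\to\infty$. Choose $m_k\to\infty$ so slowly that $\tau_k+m_k<t_k$ and $\xi_k(\tau_k+m_k)\to x^*_{l,0}$. Since $\xi_k(t_k)\notin B_l$ for large $k$, the induction hypothesis gives $l\succ j$. Therefore $i\succ j$.
\end{proof}

\begin{proposition}\label{prop:top}
For small $\eta$, the map $T_\eta$ is dynamically gradient with respect to $\E_\eta$, and it has a nonconstant connection from $x^*_{i,\eta}$ to $x^*_{j,\eta}$ only if $i\succ j$.
\end{proposition}

\begin{proof}
Suppose that, for some $\eta_k\to0$, the bounded global solutions $\xi_k$ do not tend to a point of $\E_{\eta_k}$ at $+\infty$. The numbers $\delta_k=\liminf_{m\to\infty}\operatorname{dist}(\xi_k(m),\E_0)$ tend to $0$, for otherwise a limit of translates would be a bounded global solution of $T_0$ that stays away from $\E_0$ in positive time. So, along a subsequence and for a fixed $i$, each $\xi_k$ comes within $\delta_k+1/k$ of $x^*_{i,0}$ at arbitrarily large times. By \eqref{eq:iso}, it is also outside $B_i$ at arbitrarily large times. Lemma \ref{lem:broken} gives $i\succ i$, which is absurd. The same argument applies at $-\infty$.

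Now fix $i,j$, and suppose that there are nonconstant connections $\xi_k$ from $x^*_{i,\eta_k}$ to $x^*_{j,\eta_k}$ with $\eta_k\to0$. They leave $B_i$, by \eqref{eq:iso}. Lemma \ref{lem:broken}, with $-s_k$ and $t_k$ large, gives $i\succ j$. As there are finitely many pairs $(i,j)$, this proves the second assertion, and that assertion excludes cycles.
\end{proof}

\section{$\LL$-transversality}\label{sec:trans}

\begin{definition}[{\cite[Definition 7.1]{BCCP}}]
Two sets $M,N\subset X$ are \df{$\LL$-transversal at} $x_0$ if there is a splitting $X=X_1\oplus X_2$ into closed subspaces such that $M-x_0$ contains a graph $\{\xi+\theta(\xi)\}$ and $N-x_0$ contains a graph $\{\sigma(\mu)+\mu\}$. Here $\theta$ maps a ball about $0$ in $X_1$ into $X_2$, $\sigma$ maps a ball about $0$ in $X_2$ into $X_1$, and both maps vanish at $0$ and have Lipschitz constant less than $1$.
\end{definition}

\begin{proposition}\label{prop:trans}
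Let $M_0$ and $N_0$ be $\LL$-transversal at $x_0$, with $M_0$ precompact. If $M_\eta$ persists and $N_\eta$ $\LL$-persists at $x_0$, then $M_\eta\cap N_\eta\neq\varnothing$ for small $\eta$. If $M_\eta$ also $\LL$-persists at $x_0$, then $M_\eta$ and $N_\eta$ are $\LL$-transversal at some point for small $\eta$.
\end{proposition}

\begin{proof}
Translate so that $x_0=0$. Let $P_1,P_2$ be the projections of the splitting, and let $B^1_r,B^2_r$ be the closed balls of radius $r$ about $0$ in $X_1,X_2$. The precompact set $P_1M_0$ contains a ball of $X_1$, so $\dim X_1<\infty$. Choose $c<1$ bounding $\Lip(\theta)$ and $\Lip(\sigma)$, and $\epsilon>0$ with $c+\epsilon<1-\epsilon$.

\emph{Step 1: $N_\eta$ contains a graph.} Let $h_\eta$ be the maps given by $\LL$-persistence, and write
\[
h_\eta(\sigma(\mu)+\mu)=\sigma(\mu)+\mu+e_\eta(\mu).
\]
For a fixed small $r$ and all small $\eta$, the maps $P_1e_\eta$ and $P_2e_\eta$ are $\epsilon$-Lipschitz on $B^2_{2r}$, and they tend to $0$ uniformly. So, for $\nu\in B^2_r$, the map $\mu\mapsto\nu-P_2e_\eta(\mu)$ is a contraction of $B^2_{2r}$. Its fixed point $\mu_\eta(\nu)$ is $(1-\epsilon)^{-1}$-Lipschitz in $\nu$ and tends to $\nu$ uniformly. With $\sigma_\eta=(\sigma+P_1e_\eta)\circ\mu_\eta$, we obtain
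\[
\{\sigma_\eta(\nu)+\nu\colon\nu\in B^2_r\}\subset N_\eta,\qquad \Lip(\sigma_\eta)\leqslant\frac{c+\epsilon}{1-\epsilon}<1,\qquad \sigma_\eta\to\sigma\ \text{uniformly}.
\]

\emph{Step 2: the intersection.} Decrease $r$ if necessary. Persistence gives continuous maps $\alpha_\eta\colon B^1_r\to M_\eta$ that converge uniformly to $\xi\mapsto\xi+\theta(\xi)$. If $M_\eta$ $\LL$-persists, Step 1 applied to $M_\eta$ lets us take $\alpha_\eta(\xi)=\xi+\theta_\eta(\xi)$, with $\theta_\eta\colon B^1_r\to X_2$ and $\Lip(\theta_\eta)<1$. Since $\|\theta\|\leqslant cr$ on $B^1_r$, for small $\eta$ the map $P_2\alpha_\eta$ takes values in the interior of $B^2_r$, and we can define
\[
\Phi_\eta(\xi)=\xi-P_1\alpha_\eta(\xi)+\sigma_\eta(P_2\alpha_\eta(\xi)).
\]
These maps converge uniformly to $\sigma\circ\theta$, whose norm is at most $c^2r$. So $\Phi_\eta$ maps $B^1_r$ into its interior for small $\eta$, and Brouwer's theorem gives an interior fixed point $\xi$. The point $x_\eta=\alpha_\eta(\xi)\in M_\eta$ satisfies $P_1x_\eta=\sigma_\eta(P_2x_\eta)$, so $x_\eta\in N_\eta$.

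In the second case $x_\eta$ lies on the graphs of $\theta_\eta$ and $\sigma_\eta$, over interior points of their domains. Recentering both graphs at $x_\eta$ gives $\LL$-transversality there.
\end{proof}

\section{$\LL$-Morse-Smale semigroups}\label{sec:MS}

Write $x^*\rightsquigarrow y^*$ when $\Wu(x^*)\cap\Wsl(y^*)\neq\varnothing$. By Lemma \ref{lem:loc}, this means that there is a connection from $x^*$ to $y^*$.

\begin{definition}[{\cite[Definitions 8.2 and 8.4]{BCCP}}]\label{def:MS}
A map $T\in C(X)$ with a global attractor is \df{$\LL$-Morse-Smale}, with set of equilibria $\E$, if:
\begin{itemize}
\item[\bf(i)] $\E$ is finite, its points are $\LL$-hyperbolic, and $T$ is dynamically gradient with respect to it;
\item[\bf(ii)] $T$ is bi-Lipschitz from some neighborhood of $\E$ onto its image;
\item[\bf(iii)] whenever $x^*\rightsquigarrow y^*$, some iterate $T^n\Wul(x^*)$ is $\LL$-transversal to $\Wsl(y^*)$ at some point;
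\item[\bf(iv)] the relation $\rightsquigarrow$ is transitive.
\end{itemize}
The attractors of two maps satisfying {\rm(i)} are \df{geometrically equivalent} if some bijection between their sets of equilibria preserves $\rightsquigarrow$ in both directions.
\end{definition}

\begin{theorem}\label{main}
Let $\{T_\eta\}_{\eta\in[0,1]}\subset C(X)$ be continuous at $\eta=0$, and assume that:
\begin{itemize}
\item[\bf(a)] each $T_\eta$ has a global attractor $\A_\eta$, and $\bigcup_\eta\A_\eta$ is precompact;
\item[\bf(b)] each $T_\eta$ has a set $\E_\eta=\{x^*_{1,\eta},\dots,x^*_{p,\eta}\}$ of $p$ $\LL$-hyperbolic equilibria, and $x^*_{i,\eta}\to x^*_{i,0}$ as $\eta\to0$;
\item[\bf(c)] on some neighborhood $U$ of $\bigcup_\eta\E_\eta$, each $T_\eta$ is bi-Lipschitz and $\norma{T_\eta-T_0}_U\to0$;
\item[\bf(d)] $T_0$ is $\LL$-Morse-Smale with set of equilibria $\E_0$, and is $C^1$ near $\E_0$.
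\end{itemize}
With the local manifolds fixed as in Section \ref{sec:pert}, the following hold for all small $\eta$.
\begin{itemize}
\item[\bf 1.] $T_\eta$ satisfies {\rm(i)} and {\rm(ii)}, and $x^*_{i,\eta}\rightsquigarrow x^*_{j,\eta}$ implies $x^*_{i,0}\rightsquigarrow x^*_{j,0}$.
\item[\bf 2.] If $T_0$ is injective on $\A_0$, then $\A_\eta$ is geometrically equivalent to $\A_0$, and $T_\eta$ satisfies {\rm(iv)}.
\item[\bf 3.] $T_\eta$ is $\LL$-Morse-Smale and $\A_\eta$ is geometrically equivalent to $\A_0$, provided that the following condition {\bf(e)} holds:
\begin{itemize}
\item[\bf(e1)] $T_0$ is $C^1$ near $\A_0$;
\item[\bf(e2)] $\norma{T_\eta-T_0}_V\to0$ for some neighborhood $V$ of $\A_0$;
\item[\bf(e3)] $T_0|_{\A_0}$ is bi-Lipschitz.
\end{itemize}
\end{itemize}
\end{theorem}

\begin{proof}
Conditions (a)--(d) contain the assumptions of Sections \ref{sec:pert} and \ref{sec:top}. Item 1 follows from Proposition \ref{prop:top}, (b) and (c).

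Suppose that $T_0$ is injective on $\A_0$, and let $x^*_{i,0}\rightsquigarrow x^*_{j,0}$. By (iii) for $T_0$, there is $n$ such that the sets
\[
M_\eta=T_\eta^n\Wul(x^*_{i,\eta})\qquad\text{and}\qquad N_\eta=\Wsl(x^*_{j,\eta})
\]
are, for $\eta=0$, $\LL$-transversal at some point $x_0$. We have $M_0\subset\A_0$. At $x_0$ the family $N_\eta$ $\LL$-persists, by Proposition \ref{prop:local}, and $M_\eta$ persists, by Proposition \ref{prop:iter}. So Proposition \ref{prop:trans} gives $x^*_{i,\eta}\rightsquigarrow x^*_{j,\eta}$ for small $\eta$. There are finitely many pairs $(i,j)$. Together with item 1, this shows that $x^*_{i,0}\mapsto x^*_{i,\eta}$ preserves $\rightsquigarrow$ in both directions. In particular $\rightsquigarrow$ is transitive for $T_\eta$, and item 2 is proved.

Under (e), Proposition \ref{prop:iter} shows that $M_\eta$ $\LL$-persists at $x_0$. By Proposition \ref{prop:trans}, $M_\eta$ and $N_\eta$ are then $\LL$-transversal at some point. By item 1, the pairs $(i,j)$ so treated include all those connected by $T_\eta$. This is (iii), and item 3 follows.
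\end{proof}

\begin{remark}
Theorem 8.9 of \cite{BCCP} claims the conclusion of item 3 without (e). It assumes in addition that the family is collectively asymptotically compact and that $DT_0$ is uniformly continuous near $\E_0$. We have used neither assumption.
\end{remark}

\begin{remark}
The bi-Lipschitz condition in (c) served only to obtain (ii). The theorem therefore remains true if that condition and (ii) are both deleted. This matters for compact maps, such as the time one maps of parabolic equations in bounded domains, which are never bi-Lipschitz on an open subset of an infinite dimensional space.
\end{remark}

\section{Examples}\label{sec:ex}

We give three families that satisfy all the hypotheses of \cite[Theorem 8.9]{BCCP}, and two of (e1)--(e3), but not the conclusion of that theorem. Let
\[
f(x)=\frac{2x}{\sqrt{1+3x^2}},\qquad J=[\tfrac14,\tfrac13].
\]
The map $f$ is bounded, $0<f'\leqslant2$, and $f(\frac14)>\frac13$. Its fixed points are the source $0$ and the sinks $\pm1$. Fix a smooth $\lambda\colon\R\to[\frac14,1]$, equal to $\frac14$ for $x\leqslant\frac12$ and to $1$ for $x\geqslant\frac34$. Fix also a smooth $\psi$ that vanishes outside $J$, has range $[-1,1]$ and has a simple zero $t_0$, and such that $|\psi|$ has no positive local minimum. One bump up followed by one bump down will do.

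Each family below acts on $\R^2$ or $\R^3$, is jointly continuous in $\eta$ and the point, and has uniformly bounded range. This gives (a), continuity at $\eta=0$ and collective asymptotic compactness. Near the equilibria the maps are smooth, also in $\eta$, with invertible hyperbolic derivative at each equilibrium. The balls $B_i$ are taken small. Note that (iii) always holds for a connection ending at a sink (take $X_1=\{0\}$), and for a constant connection.

\subsection{Condition (e1) cannot be omitted}\label{ex1}
On $\R^2$ let
\begin{gather*}
T_\eta(x,y)=\big(f(x),\ \eta+\lambda(x)f(y-\eta)+\phi(x,y)\big),\\
\phi(x,y)=\tfrac1{100}\sgn(\psi(x))\max\{|\psi(x)|-|y|,0\}.
\end{gather*}
The function $\phi$ is Lipschitz, with constant $\frac1{100}$ in $y$, and it vanishes for $|y|\geqslant1$. For $|y|\leqslant1$ we have $\lambda(x)f'(y-\eta)\geqslant f'(2)/4>\frac1{100}$. Hence each $T_\eta$ is bi-Lipschitz on bounded sets. Also $\norma{T_\eta-T_0}_{\R^2}\to0$, since $\phi$ cancels in the difference. So (c), (e2) and (e3) hold.

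Use the coordinates $(x,v)$, where $v=y-\eta$. The equilibria are the saddles $P=(0,0)$ and $Q=(1,0)$ and the sinks $(-1,0)$ and $(1,\pm1)$, and (b) holds. On the line $x=1$ the map is $v\mapsto f(v)$. Any other bounded global solution has $x_k<\frac14$ in the far past. There $|v_{k+1}|\leqslant\frac12|v_k|$, so $v_k=0$. If $x_k\leqslant0$, then $v$ vanishes forever. Otherwise exactly one $x_k=t$ lies in $J'=[\frac14,f(\frac14))$, and the next point is $(f(t),\phi(t,\eta))$. From then on $v$ keeps its sign, and the solution tends to $(1,\sgn\phi(t,\eta))$. Thus $\Wu(P)$ is the graph of a continuous function on $-1<x<1$, while $\Wsl(Q)$ is a segment of the line $v=0$.

For $\eta=0$ we have $\phi(t,0)=\psi(t)/100$. So $P$ is connected to every equilibrium, $Q$ is connected to $(1,\pm1)$, and there are no other nonconstant connections. The simple zero $t_0$ gives a smooth transversal crossing of $\Wu(P)$ and $\Wsl(Q)$. Hence (d) holds.

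For $\eta>0$, the set $\Wu(P)\cap\Wsl(Q)$ consists of the points $(f^m(t),0)$ of $\Wsl(Q)$ with $t\in J'$ and $|\psi(t)|\leqslant\eta$. It is nonempty and, by the choice of $\psi$, it has no isolated point. But a point $x_0$ of $\LL$-transversality would be isolated. Indeed, both curves have empty interior, so $\dim X_1=\dim X_2=1$. Each of the two Lipschitz graphs is then an open arc, and covers a neighborhood of $x_0$ in its curve. The graphs meet only at $x_0$, because $\sigma\circ\theta$ is a contraction. So (iii) fails, and \emph{$T_\eta$ is not $\LL$-Morse-Smale for any $\eta>0$}.

\subsection{Condition (e2) cannot be omitted}
In the formula of Subsection \ref{ex1}, replace $\phi(x,y)$ by $\phi(x,\eta)$. Now $T_0$ is smooth, and each $T_\eta$ is still bi-Lipschitz on bounded sets. The convergence $T_\eta\to T_0$ is uniform, and it holds in the norm $\norma{\cdot}$ near the equilibria. The bounded global solutions and the local manifolds are the same as before. So (a)--(d), (e1) and (e3) hold, and again $T_\eta$ is not $\LL$-Morse-Smale for $\eta>0$.

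\subsection{Condition (e3), and injectivity in item 2, cannot be omitted}
Let $F=f\times f$ on $\R^2$, and let $\Sigma$ be the boundary of $[-1,1]^2$, which is invariant under $F$. Put $e=(1,1)$ and $y^*=(0,-1)$. Choose a smooth map $\Gamma$ of $[-1,1]$ onto $\Sigma$, slowing down at the corners, such that $\Gamma(0)=e$ and $\Gamma^{-1}(y^*)=\{-1,1\}$. Choose a smooth $g$ with $g=f$ outside $(\frac15,\frac12)$, $g=1$ on $J$, and $x<g(x)\leqslant1$ on $(0,1)$. On $\R\times\R^2$ let
\[
T_\eta(x,y)=\Big(g(x),\ \Gamma\big((1-\eta)\psi(x)\big)+\lambda(x)(F(y)-e)\Big).
\]
The equilibria are the sink $(-1,e)$, the point $P=(0,e)$, and the nine points of $\{1\}\times\{-1,0,1\}^2$. Near them $T_\eta=T_0$. The family is smooth, and (b), (c), (e1) and (e2) hold.

On the plane $x=1$ the map is $F$. As in Subsection \ref{ex1}, any other bounded global solution has $y_k=e$ in the far past. If $x_k$ never enters $J$, then $y_k=e$ forever. If $x_k=t\in J$, the next point is $(1,\Gamma((1-\eta)\psi(t)))$, and the solution then follows $F$ in $\{1\}\times\Sigma$.

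For $\eta=0$, it follows that $P$ is connected to $(-1,e)$ and to the eight equilibria in $\{1\}\times\Sigma$. Some iterate of $\Wul(P)$ contains $\{1\}\times\Sigma$, and this set crosses the local stable manifolds of the four midpoints of its sides orthogonally. The four corners are sinks. The connections within $x=1$ are products of connections of $f$, and they are transversal. There are no cycles, and $\rightsquigarrow$ is transitive. So (d) holds.

For $\eta>0$, the curve $\Gamma((1-\eta)\psi)$ misses $y^*$, and no other point of $\Sigma$ tends to $y^*$ under $F$. The connection from $P$ to $(1,y^*)$ is lost, and no connection is gained. The number of connected pairs drops, so \emph{$\A_\eta$ is not geometrically equivalent to $\A_0$ for any $\eta>0$}.

\end{document}
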